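# Baire theorems for monotone covers and three problems on Tukey reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is no Tukey-largest analytic σ-ideal of compact sets. In fact no analytic basic order lies above all these σ-ideals, and they have a cofinal chain of length ω₁. We also prove that there is no Tukey-largest density-like P-ideal, and that ω^ω is the least height of an analytic P-ideal that is not above the nowhere dense ideal. This settles three problems in Solecki's survey of Tukey reduction. All proofs are in ZFC.

## 1. Introduction

A map $f:D\to E$ between directed orders is *Tukey* if preimages of bounded sets are bounded. We write $D\le_T E$ if such a map exists.

A *basic order* [ST1] is a directed order with a separable metrizable topology in which:

- binary joins exist and the join operation is continuous;
- every bounded sequence has a convergent subsequence;
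- every convergent sequence has a bounded subsequence.

Analytic basic orders are Polish [ST1]. There are two main classes of examples, both ordered by inclusion.

The first consists of the analytic *σ-ideals of compact sets* in compact metric spaces. These are nonempty families closed under compact subsets and under countable unions that are compact. They are $G_\delta$ in the Vietoris topology [KLW]. An example is NWD, the compact nowhere dense subsets of $2^\omega$.

The second consists of the analytic *P-ideals* on countable sets. By [So1] these are the ideals
$$\operatorname{Exh}(\varphi)=\{A:\inf_{F\text{ finite}}\varphi(A\setminus F)=0\},$$
where $\varphi$ is a lower semicontinuous submeasure, finite and positive on singletons. The metric $\varphi(A\triangle B)$ makes such an ideal Polish. It is *density-like* if for every $\varepsilon>0$ there is $\delta>0$ such that every sequence of its members of submeasure at most $\delta$ has a subsequence whose union has submeasure at most $\varepsilon$.

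### Previous results and the problems

The summable ideal $\ell_1$ is largest among analytic P-ideals (Louveau–Veličković [LV] and Todorcevic, building on Fremlin [Fr]). Solecki [So2] proved that NWD is largest among the σ-ideals with his property $(*)$. Moore–Solecki [MS] and Mátrai [Ma] found $G_\delta$ σ-ideals strictly above NWD, and Mátrai [Ma] found one that is not below $\ell_1$. These examples rule out particular candidates for an upper bound.

The survey [So3] records the following problems, which to my knowledge have remained open.

1. Is there a largest analytic σ-ideal of compact sets?
2. Is there a largest density-like P-ideal?
3. What is the least height $\beta$ of an analytic P-ideal $I$ with $\mathrm{NWD}\not\le_T I$?

The Solecki–Todorcevic *height* of $I=\operatorname{Exh}(\varphi)$ is the least $\alpha<\omega_1$ with the following property. For some $\varepsilon>0$ and every $\delta>0$ there are $a_n\in I$ with $\varphi(a_n)\le\delta$ such that the compact set
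$$\Big\{b\subseteq\omega:\varphi\Big(\bigcup_{n\in b}a_n\Big)\le\varepsilon\Big\}$$
has Cantor–Bendixson height less than $\alpha$. If there is no such $\alpha$, the height is $\omega_1$.

Height $\omega_1$ is equivalent to being density-like, and no density-like ideal is above NWD [ST2]. The known bounds are $\omega^\omega\le\beta\le\omega_1$, with ordinal exponentiation. Solecki suggests that $\beta$ is one of the two extremes [So3, §4].

### New results

**Theorem A.** There are $G_\delta$ σ-ideals $\mathcal I_\alpha$ ($\omega\le\alpha<\omega_1$) of compact subsets of $2^\omega$ such that, for every analytic basic order $D$, we have $\mathcal I_\alpha\not\le_T D$ for all sufficiently large $\alpha$. Hence there is no largest analytic σ-ideal of compact sets and no largest analytic basic order.

**Theorem B.** There is a strictly $\le_T$-increasing $\omega_1$-sequence of $G_\delta$ σ-ideals that is cofinal among all analytic σ-ideals of compact sets.

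**Theorem C.** To each nonempty well-founded tree $S\subseteq\omega^{<\omega}$ one can assign a density-like P-ideal $I_S$ so that, for every density-like $J$, we have $I_S\not\le_T J$ whenever $S$ has sufficiently large rank. Hence there is no largest density-like P-ideal.

**Theorem D.** There is an analytic P-ideal $\mathcal T$ of height at most $\omega^\omega$, in particular not density-like, with $\mathrm{NWD}\not\le_T\mathcal T$. Hence $\beta=\omega^\omega$.

### Method

A related work is the paper of Avilés, Kadets, Pérez and Solecki [AKPS]. They ask whether Baire's theorem holds for covers indexed monotonically by an ideal, and recast this as the search for a branch through a tree of decompositions (their Theorem 3.1). For analytic ideals they use a continuous parametrization by Baire space and discard the cylinders on which it is small (their Proposition 4.1). This shows that, for uncountably generated analytic ideals, a monotone closed cover need not have a member with interior.

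A Tukey map produces a monotone cover. We use a similar parametrization and passage to large cylinders to show that some member of the cover must still be large in a weaker sense. Theorem 3.3 is the central Baire theorem of this kind.

Section 3 also uses a transfinite form of pointer chasing from communication complexity [NW]. Defining a σ-ideal by forbidding certain perfect sets follows [MS, So2]. Section 6 uses a variant of the Schreier families, and a largeness notion related to the avoiding families of [ST2].

## 2. A category lemma

We write $\mathcal N$ for Baire space and $\mathcal K(X)$ for the space of compact subsets of $X$. For sequences, $s\subseteq t$ means that $t$ extends $s$. We write $[s]$ for a cylinder, $s\wedge t$ for the longest common initial segment, and $\Delta(s,t)$ for the first coordinate of disagreement.

Let $A$ be a nonempty countable discrete set and let $\psi:A^\omega\to\mathcal N$ be an arbitrary function. For $s\in A^{<\omega}$ and $u\in\omega^{<\omega}$, write $s\Vdash u$ if $\psi^{-1}[u]\cap[s']$ is nonmeager for every $s'\supseteq s$. By Baire's theorem $\emptyset\Vdash\emptyset$. The relation is preserved when $s$ is extended.

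**Lemma 2.1.** If $s\Vdash u$, then $s'\Vdash u^\frown j$ for some $s'\supseteq s$ and $j\in\omega$.

*Proof.* Otherwise, for each $j$, the cylinders in which $\psi^{-1}[u^\frown j]$ is meager have union dense in $[s]$. So each $\psi^{-1}[u^\frown j]\cap[s]$ is meager. Then $\psi^{-1}[u]\cap[s]$ is meager, a contradiction. ∎

## 3. Proof of Theorem A

### The ideals

Fix $\omega\le\alpha<\omega_1$. Let $A=\omega\times\alpha$ be discrete and put $X=A^\omega$. We regard $X$ as a $G_\delta$ subspace of $2^\omega$, so $\mathcal K(X)$ is $G_\delta$ in $\mathcal K(2^\omega)$.

For distinct $x,y\in X$, the *chase* on $(x,y)$ starts at $p_0=\Delta(x,y)$. Its step $i$ reads
$$(p_{i+1},\xi_i)=\begin{cases}x(p_i)&i\text{ even},\\ y(p_i)&i\text{ odd}.\end{cases}$$
There is a least $r\ge1$ with $\xi_r\ge\xi_{r-1}$. Put
$$c(x,y)=\max\{p_0,\dots,p_r\},\qquad m(x,y)=\max\{c(x,y),c(y,x)\}.$$
Only finitely many coordinates are read, so $m$ is locally constant off the diagonal.

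Call a compact $F\subseteq X$ *α-perfect* if $|F|\ge2$ and, for all distinct $x,y\in F$, there is $z\in F\setminus\{x\}$ with
$$\Delta(x,y)<\Delta(x,z)\le m(x,y).\tag{1}$$
Let $\mathcal I_\alpha$ consist of the compact subsets of $X$ that contain no α-perfect set.

**Lemma 3.1.** $\mathcal I_\alpha$ is a $G_\delta$ σ-ideal containing all singletons of $X$.

*Proof.* Iterating (1) shows that an α-perfect set $F$ has no isolated points. If $x,y\in[s]$, then the point $z$ in (1) also lies in $[s]$. So every nonempty $F\cap[s]$ is α-perfect. By Baire's theorem, $F$ is not covered by countably many members of $\mathcal I_\alpha$. Thus $\mathcal I_\alpha$ is a σ-ideal, and it clearly contains the singletons.

Let $\mathcal C_k$ consist of those $K\in\mathcal K(X)$ that contain an α-perfect set having two points with $\Delta\le k$. It suffices to show that $\mathcal C_k$ is closed in $\mathcal K(X)$.

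Let $K_j\in\mathcal C_k$ converge to $K$, with witnesses $F_j\subseteq K_j$. The set $K\cup\bigcup_jK_j$ is compact, so we may assume $F_j\to F\subseteq K$. Then $F$ has two points with $\Delta\le k$. Given distinct $x,y\in F$, choose $x_j,y_j\in F_j$ converging to them. Eventually $\Delta(x_j,y_j)=\Delta(x,y)$ and $m(x_j,y_j)=m(x,y)$. A cluster point of the corresponding witnesses $z_j\in F_j$ lies in $F$ and satisfies (1). So $K\in\mathcal C_k$. ∎

### Keeping a chase unfinished

The chase also makes sense on incomparable finite sequences $s,t$, as long as the required entries exist. Call $(s,t)$ *ξ-live* if, for some even $i$, steps $0,\dots,i$ can be performed and
$$\xi_0>\dots>\xi_i\ge\xi,\qquad p_{i+1}\ge\max(|s|,|t|).$$

**Lemma 3.2.** Let $\psi:X\to\mathcal N$ be arbitrary.

(a) For $w\in A^{<\omega}$ and $\xi<\alpha$, some pair of one-step extensions of $w$ is ξ-live.

(b) If $(s,t)$ is 0-live, then $m(x,y)\ge\max(|s|,|t|)$ for all $x\in[s]$ and $y\in[t]$.

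(c) Suppose $(s,t)$ is $(\xi+2)$-live, $s\Vdash u$ and $t\Vdash v$. Then there are $s'\supseteq s$, $t'\supseteq t$ and $j,j'$ such that $(s',t')$ is ξ-live, $s'\Vdash u^\frown j$ and $t'\Vdash v^\frown j'$.

*Proof.* (a) Take $w^\frown(|w|+1,\xi)$ and $w^\frown(0,\xi)$.

(b) The chase on $(x,y)$ has $r\ge i+1$, so $c(x,y)\ge p_{i+1}$.

(c) Put $p=p_{i+1}$, so $p\ge|t|$. Make four extensions in order.

1. By Lemma 2.1, extend $s$ to some $s_1\Vdash u^\frown j$.
2. Extend $t$ to some $t_1$ with $t_1(p)=(|s_1|,\xi+1)$.
3. By Lemma 2.1, extend $t_1$ to some $t'\Vdash v^\frown j'$.
4. Put $s'=s_1^\frown(q,\xi)$, where $q=\max(|s_1|+1,|t'|)$.

On $(s',t')$, steps $i+1$ and $i+2$ read $(|s_1|,\xi+1)$ and $(q,\xi)$. So this pair is ξ-live. ∎

### The Baire theorem

**Theorem 3.3.** For every analytic basic order $D$ there is $\alpha_D<\omega_1$ with the following property. Let $\alpha_D\le\alpha<\omega_1$, and let $(X_d)_{d\in D}$ be a cover of $X=(\omega\times\alpha)^\omega$ by closed sets such that $X_d\subseteq X_e$ whenever $d\le e$. Then some $X_d$ contains an α-perfect set.

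*Proof.* Fix a complete compatible metric on $D$ and a continuous surjection $\pi:\mathcal N\to D$.

**Choice of $\alpha_D$.** An *$n$-array* is a family $\bar u=(u_\tau)_{\tau\in2^n}$ of members of $\omega^{<\omega}$ of a common length. A *successor* of $\bar u$ is obtained by appending one entry to each $u_\tau$. Put
$$Z(\bar u)=\Big\{\bigvee_{\tau\in2^n}\big(\pi(a_\tau)\vee\pi(b_\tau)\big):a_\tau,b_\tau\in[u_\tau]\Big\}.$$
Call $\bar u$ *settled* if $\operatorname{diam}Z(\bar u)\le2^{-n}$.

The map $\pi$ and finite joins are continuous. So along any infinite sequence of successors these diameters tend to zero. We can therefore define $\operatorname{rk}(\bar u)=0$ for settled arrays, and otherwise
$$\operatorname{rk}(\bar u)=\sup\{\operatorname{rk}(\bar v)+1:\bar v\text{ a successor of }\bar u\}.$$
There are only countably many arrays. Choose an infinite countable $\alpha_D$ greater than all the ordinals $2\cdot\operatorname{rk}(\bar u)+2$. Note that $\gamma'<\gamma$ implies $2\cdot\gamma'+2\le2\cdot\gamma$.

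**A Cantor scheme.** Given $\alpha$ and the cover, choose $\psi:X\to\mathcal N$ with $x\in X_{\pi\psi(x)}$ for all $x$. Starting from $s_\emptyset=u_\emptyset=\emptyset$, we construct $s_\tau\in A^{<\omega}$ and $u_\tau\in\omega^{<\omega}$, for $\tau\in2^{<\omega}$, such that:

(i) $s_\tau\Vdash u_\tau$, and $s_{\tau i}\supseteq s_\tau$ and $u_{\tau i}\supseteq u_\tau$ for $i=0,1$;

(ii) $(s_{\tau0},s_{\tau1})$ is 0-live and $\Delta(s_{\tau0},s_{\tau1})=|s_\tau|$;

(iii) for $n\ge1$, the family $\bar u^n=(u_\tau)_{\tau\in2^n}$ is a settled array.

Suppose level $n$ is given. Start with the $(n+1)$-array $v_{\tau i}=u_\tau$, and let $\gamma$ be its rank. By Lemma 3.2(a), split each $s_\tau$ into a $(2\cdot\gamma+2)$-live pair of one-step extensions.

If the array is not settled, apply Lemma 3.2(c) to every pair. This gives a successor array of rank $\gamma'<\gamma$ and preserves the relations $\Vdash$. The new pairs are $(2\cdot\gamma)$-live, hence $(2\cdot\gamma'+2)$-live, so the operation can be repeated. The ranks decrease, so after finitely many repetitions the array is settled. This defines level $n+1$.

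Let $F=\{\bigcup_ns_{b|n}:b\in2^\omega\}$, a Cantor set. Take distinct $x,y\in F$, say $x\supseteq s_{\tau i}$ and $y\supseteq s_{\tau(1-i)}$. There is $z\in F$ with $\Delta(x,z)=|s_{\tau i}|$. By (ii), Lemma 3.2(b) and the symmetry of $m$,
$$\Delta(x,y)=|s_\tau|<\Delta(x,z)\le m(x,y).$$
So $F$ is α-perfect.

**One member of the cover contains $F$.** By (i), choose $x_\tau\in[s_\tau]$ with $\psi(x_\tau)\in[u_\tau]$. Put
$$d_n=\bigvee_{\tau\in2^n}\pi\psi(x_\tau).$$
Both $d_n$ and $d_{n+1}$ belong to $Z(\bar u^n)$. By (iii), $(d_n)$ is Cauchy, so it converges. Since $D$ is basic, some $e\in D$ bounds infinitely many $d_n$. For these $n$, all the points $x_\tau$ with $\tau\in2^n$ lie in $X_e$. As $X_e$ is closed, $F\subseteq X_e$. ∎

*Proof of Theorem A.* Suppose $\alpha\ge\alpha_D$ and $f:\mathcal I_\alpha\to D$ is Tukey. The sets
$$X_d=\overline{\{x\in X:f(\{x\})\le d\}}$$
form a monotone closed cover of $X$. Each belongs to $\mathcal I_\alpha$, because $f$ is Tukey. This contradicts Theorem 3.3. The last assertion of Theorem A follows because analytic σ-ideals are analytic basic orders. ∎

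## 4. Proof of Theorem B

It suffices to consider σ-ideals on $2^\omega$. Indeed, let $\mathcal I$ be an analytic σ-ideal on a compact metric space, and let $q$ map $2^\omega$ continuously onto that space. Then $L\mapsto q^{-1}(L)$ is a Tukey map from $\mathcal I$ into the $G_\delta$ σ-ideal $\{K:q(K)\in\mathcal I\}$.

A *code* is a sequence $z=(z_n)$ of sets of clopen subsets of $2^\omega$. The codes form a Cantor space. Put
$$\mathcal H_z=\{K\in\mathcal K(2^\omega):\forall n\ \exists U\in z_n\ K\subseteq U\}.$$
This family is hereditary, and the relation $K\in\mathcal H_z$ is $G_\delta$ in $(K,z)$.

Every $G_\delta$ σ-ideal has a code. Write its complement as a union of closed sets $\mathcal C_n$, and let $z_n$ consist of the clopen sets that contain no member of $\mathcal C_n$. This works because, by compactness, a compact set containing no member of $\mathcal C_n$ has a clopen neighbourhood containing none.

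We use the theorem of Dougherty–Kechris and Louveau: *a nonempty hereditary $G_\delta$ family of compact sets that is closed under finite unions is a σ-ideal* (see [Ke1, MZ]). It follows that the set $C$ of codes of σ-ideals is coanalytic.

**Lemma 4.1.** For each nonempty analytic $B\subseteq C$, there is a $G_\delta$ σ-ideal $\mathcal J$ with $\mathcal H_z\le_T\mathcal J$ for all $z\in B$.

*Proof.* Let $g:\mathcal N\to B$ be a continuous surjection. Regard $Y=\mathcal N\times2^\omega$ as a $G_\delta$ subspace of $2^\omega$. Writing $K_a$ for vertical sections, put
$$\mathcal J=\{K\in\mathcal K(Y):K_a\in\mathcal H_{g(a)}\text{ for all }a\in\mathcal N\}.$$
This is a σ-ideal, and $L\mapsto\{a\}\times L$ is a Tukey map from $\mathcal H_{g(a)}$ to $\mathcal J$. It remains to show that each set
$$\mathcal O_n=\{K\in\mathcal K(Y):\forall a\ \exists U\in g(a)_n\ K_a\subseteq U\}$$
is open in $\mathcal K(Y)$.

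Suppose $K^j\to K\in\mathcal O_n$, while $a_j$ witnesses $K^j\notin\mathcal O_n$. Since $g(a_j)_n\ne\emptyset$, the section $K^j_{a_j}$ is nonempty. By compactness of $K\cup\bigcup_jK^j$ we may assume $a_j\to a$. Take $U\in g(a)_n$ containing $K_a$. Eventually $U\in g(a_j)_n$, so there are points $y_j\in K^j_{a_j}\setminus U$. A cluster point of these lies in $K_a\setminus U$, a contradiction. ∎

Being coanalytic, $C$ is a union of Borel sets $B_\xi$, $\xi<\omega_1$. We choose $\mathcal J_\xi$ recursively. By Theorem A, some $\mathcal I_\alpha$ is below none of the countably many $\mathcal J_\eta$ with $\eta<\xi$. Apply Lemma 4.1 to $B_\xi$ together with codes for $\mathcal I_\alpha$ and for these $\mathcal J_\eta$. The resulting sequence is strictly increasing and cofinal. ∎

## 5. Proof of Theorem C

For $B\subseteq\omega^{<\omega}$ put
$$h(B)=\sup_{w\in\omega^{<\omega}}|\{w\wedge s:s\in B\}|,\qquad \varphi_k(B)=\frac{\log_2(1+h(B))}{k+1}.$$
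These are lower semicontinuous submeasures, and $h(B)=|B|$ for finite chains $B$.

For a nonempty tree $S$ and $A\subseteq\omega\times S$, let $\varphi(A)=\sup_k\varphi_k(A_k)$. Put $I_S=\operatorname{Exh}(\varphi)$. Thus $A\in I_S$ exactly when all sections $A_k$ are finite and $\varphi_k(A_k)\to0$.

**Lemma 5.1.** Let $S$ be well-founded, and let $B_n\subseteq S$ be finite sets with $h(B_n)\le H$. Then for some infinite $M\subseteq\omega$,
$$1+h\Big(\bigcup_{n\in M}B_n\Big)\le(1+H)^2.$$

*Proof.* We may assume that all $B_n$ are nonempty. Put $P_n(w)=\{w\wedge s:s\in B_n\}$. After passing to a subsequence, for each $w$ the set $P_n(w)$ is eventually equal to a set $P(w)$, of size at most $H$. For $v\subseteq w$ we have $P(v)\setminus\{v\}\subseteq P(w)$.

Let $T=\{v:v\in P(v)\}$. These are the nodes that have an extension in $B_n$ for all large $n$. For $v\in T$, consider the nodes $u\supseteq v$ such that, for all large $n$, every member of $B_n$ extending $v$ extends $u$. They form a nonempty chain in $S$. As $S$ is well-founded, there is a longest one, which we call $v^*$.

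Choose an infinite $M$ so sparse that the following holds whenever $i<j$ are in $M$ and $v$ is an initial segment of a member of $B_i$:

- $P_j(v)=P(v)$;
- if $v\in T$, every member of $B_j$ extending $v$ extends $v^*$.

Fix $w$, and let $v_i$ be the longest member of $P_i(w)$. Call $j\in M$ *exceptional* if $P_j(w)\not\subseteq P(w)$.

*Claim.* If $i<j$ are in $M$ and $j$ is exceptional, then $v_i\in T$, $v_i^*\in P(w)$ and $v_i^*\subsetneq v_j$.

Write $v=v_i$, and take $s\in B_j$ with $w\wedge s\notin P(w)$. If $s$ did not extend $v$, we would have $w\wedge s=v\wedge s\in P(v)\setminus\{v\}\subseteq P(w)$. So $s\supseteq v$. It follows that $v\in T$ and $s\supseteq v^*$.

If $v^*\not\subseteq w$, all extensions of $v^*$ have the same meet with $w$. Since $B_n$ contains such an extension for all large $n$, this would again give $w\wedge s\in P(w)$. So $v^*\subseteq w$.

If $v^*\notin P(w)$, then for large $n$ every member of $B_n$ extending $v$ agrees with $w$ on the first $|v^*|+1$ coordinates. This contradicts the maximality of $v^*$. Hence $v^*\in P(w)$, and so $v^*\subsetneq w\wedge s\subseteq v_j$. The claim is proved.

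If $i_0<\dots<i_r$ are exceptional, the claim gives $r$ distinct members $v_{i_0}^*,\dots,v_{i_{r-1}}^*$ of $P(w)$. So there are at most $H+1$ exceptional indices, and
$$\Big|\bigcup_{j\in M}P_j(w)\Big|\le H+(H+1)H=(1+H)^2-1.\qquad∎$$

**Lemma 5.2.** If $S$ is well-founded, then $I_S$ is density-like.

*Proof.* Let $A^n\in I_S$ with $\varphi(A^n)\le\delta$. By Lemma 5.1 there are infinite sets $M_0\supseteq M_1\supseteq\cdots$ with $\varphi_k(\bigcup_{n\in M_k}A^n_k)\le2\delta$.

Choose $0=k_0<k_1<\cdots$ and $n_0<n_1<\cdots$ such that $n_i\in M_{k_i}$ and
$$\varphi_k\Big(\bigcup_{l\le i}A_k^{n_l}\Big)\le\delta\quad\text{for all }k\ge k_{i+1}.$$
Let $k_i\le k<k_{i+1}$. In section $k$, the indices $l<i$ together contribute at most $\delta$, the index $i$ at most $\delta$, and the indices $l>i$ together at most $2\delta$. Thus $\varphi(\bigcup_lA^{n_l})\le4\delta$. ∎

*Proof of Theorem C.* Let $J=\operatorname{Exh}(\chi)$ be density-like, and let $\delta_n$ witness this for $\varepsilon=2^{-n}$. Let $\mathfrak S$ be the set of nonempty trees $S$ for which there are $n,H\in\omega$ and sets $b_s\in J$ ($s\in S$), with $\chi(b_s)\le\delta_n$, such that every finite $B\subseteq S$ satisfies
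$$\chi\Big(\bigcup_{s\in B}b_s\Big)\le2^{-n}\ \Longrightarrow\ h(B)\le H.\tag{2}$$
The set $\mathfrak S$ is analytic.

Every $S\in\mathfrak S$ is well-founded. Otherwise, the density-like property applied along an infinite branch gives an infinite chain all of whose finite subsets satisfy the premise of (2). This is impossible, since $h(B)=|B|$ on finite chains. By the boundedness theorem [Ke2, §31], the ranks of the trees in $\mathfrak S$ are bounded below $\omega_1$.

It remains to show that no $f:I_S\to J$ is Tukey when $S\notin\mathfrak S$. Identify each $x\in S^\omega$ with its graph, which belongs to $I_S$. Take a continuous surjection $\pi:\mathcal N\to J$ and a function $\psi:S^\omega\to\mathcal N$ with $\pi\psi(x)=f(x)$.

Iterating Lemma 2.1 gives $a\in\mathcal N$ such that, for each $l$, some $t$ satisfies $t\Vdash a|l$. Put $y=\pi(a)$. By continuity of $\pi$, there are $t_n\in S^{<\omega}$, of strictly increasing lengths $k_n$, such that $\{x:\chi(f(x)\setminus y)\le\delta_n\}$ is dense in $[t_n]$. For each $s\in S$ choose $x_{n,s}\in[t_n^\frown s]$ in this set, and put $b_{n,s}=f(x_{n,s})\setminus y$.

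Since $S\notin\mathfrak S$, there are finite sets $B_n\subseteq S$ with
$$\chi\Big(\bigcup_{s\in B_n}b_{n,s}\Big)\le2^{-n},\qquad h(B_n)>2^{k_n+1}.$$
By countable subadditivity of $\chi$, the set $y\cup\bigcup_n\bigcup_{s\in B_n}b_{n,s}$ belongs to $J$. It contains $f(x_{n,s})$ for all $n$ and all $s\in B_n$.

But the union of these graphs $x_{n,s}$ has $B_n$ inside its $k_n$-th section, and $\varphi_{k_n}(B_n)>1$. So they are unbounded in $I_S$, and $f$ is not Tukey. ∎

## 6. Proof of Theorem D

### The ideal

Let $\mathcal A_1$ consist of the subsets of $\omega$ of size at most one. Let $\mathcal A_{j+1}$ consist of $\emptyset$ and the nonempty sets $E$ that are unions of at most $\min E+2$ members of $\mathcal A_j$. These families are hereditary and increase with $j$.

For finite nonempty $E$, let $\rho(E)$ be the least $j$ with $E\in\mathcal A_j$. Put $\rho(\emptyset)=0$, and $\rho(E)=\infty$ for infinite $E$. We need three facts.

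**(S1)** $\rho(E\cup F)\le\max(\rho(E),\rho(F))+1$.

**(S2)** If $E\in\mathcal A_a$, and $F_e\in\mathcal A_b$ with $F_e\subseteq[e,\infty)$ for each $e\in E$, then $\bigcup_{e\in E}F_e\in\mathcal A_{a+b}$.

**(S3)** $\mathcal A_j$ is a countable compact subset of $2^\omega$ of Cantor–Bendixson height at most $\omega^{j-1}$.

Fact (S1) is immediate, and (S2) follows by induction on $a$.

For (S3), we show by induction that $\mathcal A_j$, ordered by end-extension, is a well-founded tree whose root has rank at most $\omega^{j-1}$. This is clear for $j=1$. Given $E\in\mathcal A_{j+1}$ with minimum $n$, consider its partitions into $n+2$ possibly empty members of $\mathcal A_j$. Assign to $E$ the largest natural sum of the ranks of the parts. This ordinal is less than $\omega^j$ and strictly decreases under proper end-extension, which completes the induction.

A hereditary family with no infinite branch is closed. Also, distinct sets converging to a finite set $E$ are eventually proper end-extensions of $E$. So the γ-th derivative contains only nodes of rank at least $\gamma$. This proves (S3).

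Thus $\rho$ is a lower semicontinuous submeasure. Identify $A\subseteq\omega\times\omega$ with its sequence of columns $A(k)$, and put
$$\theta(A)=\sup_k2^{-k}\rho(A(k)),\qquad\mathcal T=\operatorname{Exh}(\theta).$$
Then $A\in\mathcal T$ exactly when all columns are finite and $\rho(A(k))=o(2^k)$.

The singletons $a_n=\{(k,n)\}$ have submeasure $2^{-k}$, and $\{b:\theta(\bigcup_{n\in b}a_n)\le1\}=\mathcal A_{2^k}$. By (S3), $\mathcal T$ has height at most $\omega^\omega$ and is not density-like.

Fix any $f:\mathrm{NWD}\to\mathcal T$. We shall find sets $K_n\in\mathrm{NWD}$ whose union is somewhere dense and such that $\bigcup_nf(K_n)\in\mathcal T$. This shows that $f$ is not Tukey.

### Large families

For clopen $V\subseteq2^\omega$, call $\mathcal L\subseteq\mathrm{NWD}$ *$V$-large* if every compact nowhere dense subset of $V$ is contained in a member of $\mathcal L$. If a finite union of families is $V$-large, then so is one of them. For countable unions we have the following Baire theorem.

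**Lemma 6.1.** Suppose $\bigcup_i\mathcal L_i$ is $V$-large and $K\subseteq V$ is in NWD. Then some $\mathcal L_i$ is $W$-large for a clopen $W\supseteq K$.

*Proof.* Take clopen sets $W_i\subseteq V$ decreasing to $K$. If the conclusion fails, choose $L_i\subseteq W_i$ in NWD that is contained in no member of $\mathcal L_i$. The set $K\cup\bigcup_iL_i\subseteq V$ is compact and meager, hence in NWD. It is contained in no member of any $\mathcal L_i$, a contradiction. ∎

By Lemma 6.1 there are an integer $M\ge1$ and a nonempty clopen $U$ such that $\mathcal L_0=\{K:\theta(f(K))\le M\}$ is $U$-large. The map $f$ sends $\mathcal L_0$ into the compact space $Q=\prod_k\mathcal A_{M2^k}$.

Let $\kappa_i(K)$ be the least integer such that $\rho(f(K)(k))\le2^{k-i}$ for all $k\ge\kappa_i(K)$. An *$n$-piece* is a nonempty subset of $\mathcal L_0$ obtained by prescribing the first $n$ columns of $f(K)$ and the numbers $\kappa_i(K)$, $i<n$. The $n$-pieces form a countable partition of $\mathcal L_0$, which is refined by the $(n+1)$-pieces.

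For a piece $\mathcal L$, let $Q(\mathcal L)$ be the closure of $f(\mathcal L)$ in $Q$. Its members have the prescribed columns and obey the prescribed bounds on $\rho$.

An *$n$-state* is a triple $(V,\mathcal L,t)$, where $V$ is clopen, $\mathcal L$ is an $n$-piece and $t\in Q$, such that $\mathcal L\cap f^{-1}(O)$ is $V$-large for every neighbourhood $O$ of $t$. In that case $t\in Q(\mathcal L)$. Compactness and the remark on finite unions give:

**(L)** If $\mathcal L$ is a piece, $O\subseteq Q$ is clopen and $\mathcal L\cap f^{-1}(O)$ is $V$-large, then $(V,\mathcal L,t)$ is a state for some $t\in O$.

Fix an $n$-piece $\mathcal L$. Let $(G_d)_{d\in\omega}$ be the least sequence of sets of pairs $(V,t)$, with $V$ clopen and $t\in Q(\mathcal L)$, that is closed under the following two rules.

**(R1)** If $(V,\mathcal L',t)$ is an $(n+1)$-state for some $\mathcal L'\subseteq\mathcal L$, then $(V,t)\in G_d$. Such pairs are called *terminal*.

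**(R2)** Suppose $V\subseteq V_0\cup V_1$. Suppose that for $e=0,1$ there are pairs $(V_e,t_i^e)\in G_{d+1}$, $i\in\omega$, with $t_i^e|d\to t|d$. Then $(V,t)\in G_d$.

Here $t|d$ denotes the first $d$ columns. Each $G_d$ is closed under shrinking $V$. The inductive definition assigns ordinal ranks to the members of the sets $G_d$, so that each nonterminal member has (R2)-witnesses of smaller rank.

**Lemma 6.2.** If $(V,\mathcal L,t)$ is an $n$-state, then $(V,t)$ satisfies the hypothesis of (R2) for every $d$.

*Proof.* We take $V_0=V_1=V$. It suffices to find, in each clopen neighbourhood $O$ of $t$, a point $t'$ with $(V,t')\in G_{d+1}$. Suppose there is none.

Enumerate the cylinders of $2^\omega$ as $N_m$, $m>d$. We construct clopen sets $V=C_{d+1}\supseteq C_{d+2}\supseteq\cdots$ such that $N_m\not\subseteq C_{m+1}$ and
$$(C_m,t')\notin G_m\quad\text{for all }t'\in O.\tag{3}$$

Given $C_m$, we claim that some set $C_m\setminus[x|i]$ with $x\in N_m$ can serve as $C_{m+1}$. Otherwise there are $t_i^x\in O$ with $(C_m\setminus[x|i],t_i^x)\in G_{m+1}$ for all $x\in N_m$ and all $i$. Let $t^x\in O\cap Q(\mathcal L)$ be a subsequential limit of $(t_i^x)_i$.

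There are only countably many possibilities for $t^x|m$. So $t^x|m=t^y|m$ for some distinct $x,y\in N_m$. Choose $i_0$ with $x|i_0\ne y|i_0$. The sets $C_m\setminus[x|i_0]$ and $C_m\setminus[y|i_0]$ cover $C_m$. Closure under shrinking and (R2) now give $(C_m,t^x)\in G_m$, contrary to (3). This proves the claim.

The set $K=\bigcap_mC_m$ is nowhere dense. Apply Lemma 6.1 to the families $\mathcal L'\cap f^{-1}(O)$, where $\mathcal L'\subseteq\mathcal L$ ranges over the $(n+1)$-pieces, and then apply (L). This gives a terminal pair $(W,t')$ with $K\subseteq W$ and $t'\in O$. For large $m$ we have $C_m\subseteq W$, which contradicts (3). ∎

### The construction

We label each $\sigma\in2^{<\omega}$ by a pair $(V_\sigma,t_\sigma)$ so that $V_\sigma\subseteq V_{\sigma0}\cup V_{\sigma1}$. By (L), we can start with a 0-state $(U,\mathcal L_0,t_\emptyset)$.

Stage $n$ starts with a finite maximal antichain $\Sigma_n$ of nodes carrying $n$-states. Above each of these nodes we use the sets $G_d$ of its piece. At each $\sigma\in\Sigma_n$, take (R2)-witnesses for $d=|\sigma|$ from Lemma 6.2. At each nonterminal node $\sigma$ labelled during the stage, take (R2)-witnesses of smaller rank, again for $d=|\sigma|$. Terminal nodes labelled during the stage wait for the next stage.

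Once witnesses have been taken at $\sigma$, the two edges $\sigma\to\sigma e$ are *pending*. To *execute* such an edge is to choose one of its candidates $(V_e,t_i^e)$ as the label of $\sigma e$.

By passing to a subsequence of the candidates, we arrange that each column $l<|\sigma|$ behaves in one of two ways:

- $t_i^e(l)=t_\sigma(l)$ for all $i$; or
- $t_i^e(l)\supsetneq t_\sigma(l)$ for all $i$, and $\min(t_i^e(l)\setminus t_\sigma(l))\to\infty$.

The *type* of the edge is the least $l$ of the second kind, or $\infty$ if there is none. For $l<|\sigma|$, we say that the execution *adds* the numbers in $t_{\sigma e}(l)\setminus t_\sigma(l)$ to column $l$.

The stage proceeds in rounds. In each round, execute all pending edges of the **largest** type present, and call this the type of the round. Choose the candidates so that every number added exceeds both the number of edges executed in this round and all numbers added earlier.

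Ranks decrease along branches. By König's lemma the stage ends after finitely many rounds, with a finite maximal antichain $\Sigma_{n+1}$ of nodes carrying $(n+1)$-states.

Nodes in $\Sigma_n$ have length at least $n$, and their sets $V_\sigma$ cover $U$. Let $(x_n)$ be a dense sequence in $U$. Choose $\sigma_n\in\Sigma_n$ with $x_n\in V_{\sigma_n}$, and choose $K_n\ni x_n$ in the piece at $\sigma_n$. It remains to prove that $A=\bigcup_nf(K_n)$ belongs to $\mathcal T$.

### The estimate

Let $j_k$ be the maximum of 1, the numbers $\rho(t_\sigma(k))$ for $\sigma\in2^{<\omega}$, and the numbers $\rho(f(K_n)(k))$ for $n\in\omega$. It is at most $M2^k$. Let $j'_k\le j_k$ be the same maximum with $\sigma$ restricted to $|\sigma|>k$.

Fix $i$. All sufficiently long nodes extend a member of $\Sigma_{i+1}$, so their labels lie in $Q(\mathcal L)$ for one of finitely many $(i+1)$-pieces $\mathcal L$. All but finitely many $K_n$ lie in these pieces, and the remaining $f(K_n)$ are in $\mathcal T$. Hence $j'_k\le2^{k-i}$ for large $k$. Thus
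$$j'_k=o(2^k).\tag{4}$$

Fix $k$ and one stage. For a set $R$ of its rounds, let $\operatorname{Add}(R)$ be the set of numbers added to column $k$ in those rounds. By the choice of candidates, a single round $r$ satisfies $\rho(\operatorname{Add}(\{r\}))\le j'_k+1$. Define
$$b_{k+1}=j'_k+1,\qquad b_l=b_{l+1}+j'_l+2\quad(l\le k).$$

*Claim.* If $l\le k+1$ and an interval $R$ of rounds contains no round of type less than $l$, then $\rho(\operatorname{Add}(R))\le b_l$.

We argue by downward induction on $l$. For $l=k+1$, nothing is added to column $k$.

Let $l\le k$, and let $r_1<\dots<r_p$ be the rounds of type $l$ in $R$. We may assume $p\ge1$. Removing them leaves intervals $R_0,\dots,R_p$, possibly empty, to which the inductive hypothesis applies. By (S1), the sets $F_q=\operatorname{Add}(\{r_q\}\cup R_q)$ satisfy $\rho(F_q)\le b_{l+1}+1$.

Consider the path ending with some edge executed in round $r_p$. At the start of round $r_q$, one edge of this path is pending. Its type is at most $l$, because the largest type is executed. Its type cannot be less than $l$, for then it would stay pending throughout the rest of $R$. So this edge is executed in round $r_q$ and adds a number $e_q$ to column $l$.

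The numbers $e_1<\dots<e_p$ all lie in column $l$ of the last label on the path. Hence they form a member of $\mathcal A_{j'_l}$. Moreover $F_{q+1}\subseteq[e_q,\infty)$. By (S2),
$$\rho(F_2\cup\dots\cup F_p)\le j'_l+b_{l+1}+1.$$
Also $\rho(\operatorname{Add}(R_0)\cup F_1)\le b_{l+1}+2$. One more application of (S1) proves the claim.

Nothing is added to column $k$ after stage $k$, because later pieces prescribe that column. For $n>k$ we have $f(K_n)(k)=t_{\sigma_n}(k)$. Therefore $A(k)$ is covered by:

- the $2^{k+1}$ sets $t_\sigma(k)$ with $|\sigma|=k+1$;
- the $k+1$ sets added to column $k$ in stages $0,\dots,k$;
- the $k+1$ sets $f(K_n)(k)$ with $n\le k$.

These are at most $2^{k+2}$ sets, each with $\rho\le b_0$. By (S1) and (4),
$$\rho(A(k))\le j'_k+1+\sum_{l\le k}(j'_l+2)+k+2=o(2^k).$$
So $A\in\mathcal T$, while $\bigcup_nK_n$ is dense in $U$. Hence $f$ is not Tukey. This proves $\beta\le\omega^\omega$, and the reverse inequality is the known bound from [So3]. ∎
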